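\documentclass[a4paper]{jpconf}
\usepackage{bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\no}{\nonumber}
\newcommand{\la}{\lambda}
\def\bY{{\bf Y}}
\def\by{{\bf y}}
\def\bB{{\bf B}}
\def\bC{{\bf C}}
\def\baa{{\bf a}}
\def\bcc{{\bf c}}
\def\bmm{{\bf m}}
\def\bkappa{\bm{\kappa}}
\def\beps{\bm{\epsilon}}
\def\bla{\bm{\lambda}}
\def\bxi{\bm{\xi}}

\begin{document}

\title{A gauge seesaw: neutrino masses as a measure of the SUSY-breaking scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list all the heavy superfields whose tree-level exchange can generate
neutrino masses through $d=6$ K\"ahler operators. Besides the known type II
triplets, they are vector superfields of odd matter parity, whose
contribution is independent of the gauge coupling. We build a renormalizable
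$SO(4)$ model in which such vectors are also SUSY-breaking messengers. The
SUSY-breaking scale, a free parameter in the type II scenario, then obeys a
two-sided sum rule in the inverse neutrino masses.
\end{abstract}

Majorana neutrino masses in SUSY theories need not come from the $d=5$
superpotential operator $(H_2L)^2/M$. As shown in \cite{CEN}, they can
originate from the K\"ahler operators $(H_1^\dagger L)(H_2L)/M^2$ and
$(H_1^\dagger L)^2/M^2$. Brignole, Joaquim and Rossi \cite{BJR1,BJR2} added
SUSY-breaking insertions, derived the second operator from type II triplets
and, building on \cite{JR}, let the triplets act as messengers. In their
scenario one soft parameter feeds both sparticle and neutrino masses. The
latter also contain the free factor $\la_1^*\bY_T/|M_T|^2$, so neutrino data
fix a Yukawa matrix and leave the SUSY-breaking scale open. One-loop
realizations were later studied in \cite{Fig}, but to our knowledge the
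triplets have remained the only tree-level one. Here we show that the only
other possibility is the exchange of heavy vector superfields, which we call
the gauge seesaw. We realize it in a model that accommodates the observed
lepton masses and mixings, and we derive upper and lower bounds on the
SUSY-breaking $F$-term in terms of neutrino and sparticle masses,
eq.~(\ref{sumrule}).

\section{Tree-level sources of the K\"ahler operators}
\vspace*{0.2cm}
We adopt the conventions of \cite{BJR1,BJR2}, where it is shown that
\be\label{Leff}
{\cal L}_{\rm eff}=\int\! d^4\theta\,\frac{1}{2M^2}
\left(\bkappa+\theta^2\bB_\kappa+\bar\theta^2\tilde\bB_\kappa
+\theta^2\bar\theta^2\bC_\kappa\right)_{ij}
(H_1^\dagger L_i)(H_1^\dagger L_j)+{\rm h.c.}
\ee
gives, at the tree level and with $v=174$~GeV,
\be\label{mtree}
\bmm_\nu=\left(\tilde\bB_\kappa+2\bkappa\,\mu\tan\beta\right)
\frac{v^2\cos^2\!\beta}{M^2}\,.
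\ee

Consider any renormalizable theory with $K=\Phi^\dagger e^{2V^AT_A}\Phi$,
where the hermitian generators $T_A$ include the gauge couplings. Let $\Phi_0$
be a SUSY vacuum whose unbroken symmetries are the SM gauge group and matter
parity. We treat $\mu$ as a perturbation. Gauge invariance places the
Goldstone directions $T_A\Phi_0$ in the kernel of $W''(\Phi_0)$. Field space
therefore splits into three orthogonal parts: the Goldstone directions, the
rest of the kernel (light fields $\phi$) and its complement (heavy fields
$\Phi_h$). In the unitary gauge $\Phi=\Phi_0+\phi+\Phi_h$ and, up to a
K\"ahler transformation,
\bea
W&=&W(\Phi_0+\phi)+\frac12\Phi_h^T{\cal M}\,\Phi_h+\Phi_h^T j(\phi)+\dots\,,\no\\
K&=&\phi^\dagger\phi+\Phi_h^\dagger\Phi_h+2V^AJ_A+V^A(M_V^2)_{AB}V^B+\dots
\eea
Here $A,B$ label the broken generators, $j$ is holomorphic and quadratic in
$\phi$, $J_A=\phi^\dagger T_A\phi$, and
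$(M_V^2)_{AB}=\Phi_0^\dagger\{T_A,T_B\}\Phi_0$ is the vector mass matrix. At
the two-derivative level, heavy chiral and vector superfields are removed by
making $W$ and $K$ stationary, respectively \cite{BGS}. This gives
$\Phi_h=-{\cal M}^{-1}j$ and $V=-M_V^{-2}J$, up to ${\cal O}(\phi^3)$, and
hence the standard expression
\be\label{Keff}
K_{\rm eff}=\phi^\dagger\phi+j^\dagger({\cal M}{\cal M}^\dagger)^{-1}j
-J^TM_V^{-2}J+{\cal O}(\phi^5)\,.
\ee
Every quartic term has two chiral and two antichiral fields, a selection rule
already present in the operator analysis of \cite{PW}. Thus
$(H_1^\dagger L)(H_2L)$ does not appear in this field basis (holomorphic
redefinitions trade it for superpotential terms \cite{CEN}). The fields in
$(H_1^\dagger L_i)(H_1^\dagger L_j)$ can be paired in just two ways.

$\bullet$ {\it Chiral exchange.} The sources $j$ must contain $L_iL_j$ and
$H_1H_1$. The $SU(2)_W$ singlet in $H_1H_1$ vanishes, so the mediators are
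triplets of unit hypercharge. This is the type II case, with
$\bkappa/M^2=\la_1^*\bY_T/|M_T|^2$ for each triplet pair \cite{BJR1}.

$\bullet$ {\it Vector exchange.} The currents $J_A$ must contain
$H_1^\dagger L_i$. The mediators are therefore colourless, have $Y=0$, are odd
under matter parity, and are $SU(2)_W$ singlets or triplets. Their currents
contain $a_{Ai}H_1^\dagger L_i+{\rm h.c.}$ or
$a_{Ai}H_1^\dagger\vec\sigma L_i+{\rm h.c.}$ Since
$(H_1^\dagger\vec\sigma L_i)\cdot(H_1^\dagger\vec\sigma L_j)
=(H_1^\dagger L_i)(H_1^\dagger L_j)$, both cases give
\be\label{kV}
\frac{\bkappa}{M^2}=-2\,\baa^TM_V^{-2}\baa\,.
\ee

The list of tree-level mediators is thus complete. Vector exchange leaves $W$
untouched, so it brings no $d=5$ operator. Moreover, the gauge couplings
cancel between $\baa$ and $M_V^2$, as they do in the Fermi constant.
Eq.~(\ref{kV}) therefore measures vacuum expectation values (VEVs).

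To include SUSY breaking, suppose that $W$ is purely cubic, apart from the
$\mu$ term. Then the whole ray $\Phi_0=Xn$, with $n^\dagger n=1$, consists of
SUSY vacua. The direction $n$ is light, because $W''(n)\,n=2W'(n)=0$, and it
is orthogonal to the Goldstone directions by $D$-flatness. The splitting of
field space is the same along the ray. We can therefore repeat the derivation
with $\Phi=Xn+\phi+\Phi_h$, where $X$ is a light superfield and $\phi$ denotes
the remaining ones. As ${\cal M}\propto X$ and $M_V^2\propto X^\dagger X$,
\be\label{KX}
K_{\rm eff}=X^\dagger X+\phi^\dagger\phi+
\left[\frac{\bkappa_{ij}}{2X^\dagger X}(H_1^\dagger L_i)(H_1^\dagger L_j)
+{\rm h.c.}\right]+\dots\,,
\ee
with constant $\bkappa$. Let a hidden sector fix
$\langle X\rangle=M(1-\theta^2B)$, with $M>0$ and $|B|$ far below the heavy
masses. The $F$-term has modulus $F=M|B|$. The kinetic terms and Yukawa
couplings of $\phi$ do not depend on $X$, so no soft terms arise at the tree
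level. Expanding $1/X^\dagger X$ we find $\bB_\kappa=B\bkappa$,
$\tilde\bB_\kappa=B^*\bkappa$, $\bC_\kappa=|B|^2\bkappa$ and
\be\label{mnu}
\bmm_\nu=\bkappa\,(B^*+2\mu\tan\beta)\,\frac{v^2\cos^2\!\beta}{M^2}\,.
\ee
The formula obtained for triplet messengers in \cite{BJR1,BJR2} thus holds for
all mediators in this class of theories. Notice that $M$ is now the VEV of the
canonically normalized SUSY-breaking field. For triplets,
$\bkappa=\la_1^*\bY_TM^2/|M_T|^2$ is an arbitrary ratio of Yukawa couplings.

Eqs.~(\ref{kV}) and (\ref{mnu}) can be checked in components. Take one
generator $T$ and one neutrino, and keep only the heavy gaugino $\tilde V$ and
the fermion $\eta$ along $T\Phi_0$. Differentiating the gauge identity
$W_I(T\Phi)^I=0$ gives $W_{IJ}(T\Phi)^J=(F_\Phi^\dagger T)_I$. We insert
$F_\Phi=-B\Phi_0$ for the singlets and $F^*_{H_1}=\mu v_2$, where
$(v_1,v_2)=v(\cos\beta,\sin\beta)$. With the gaugino couplings, the mass
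matrix of $(\nu,\tilde V,\eta)$ is
\be
\left(\begin{array}{ccc}
0&\sqrt2\,a v_1&\sqrt2\,a\mu v_2/M_V\\
\sqrt2\,a v_1&0&M_V\\
\sqrt2\,a\mu v_2/M_V&M_V&-B^*
\end{array}\right).
\ee
Decoupling the heavy pair gives $m_\nu=-2a^2(B^*v_1^2+2\mu v_1v_2)/M_V^2$, as
expected. The first term is an inverse seesaw \cite{MV}. A gaugino, the bino,
played a similar role in \cite{CI}, through effective couplings with free
coefficients. Here the Dirac and the small Majorana entries both follow from
gauge invariance.

\section{An $\bm{SO(4)}$ realization}
\vspace*{0.2cm}
We gauge an $SO(4)$ symmetry, with coupling $g_H$, which rotates $H_1$ and the
three lepton doublets into each other. The $SO(4)$ vectors (index
$a=0,\dots,3$) are the $SU(2)_W\times U(1)_Y$ doublets $\Psi_a\sim(2,-1/2)$
and $\bar\Psi_a\sim(2,1/2)$, and four SM singlets, which form a matrix
$\chi_{aI}$ ($I=0,\dots,3$). The $SO(4)$ singlets are four doublets
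$\ell_I\sim(2,-1/2)$, the SM singlets $S$ and $\Sigma_{IJ}=\Sigma_{JI}$, four
pairs of colour triplets $\Omega+\bar\Omega$ with $Y=\mp1/3$, and the MSSM
fields $Q,U^c,D^c,E^c,H_2$. All $SO(4)$-charged matter is vector-like, so
there are no gauge anomalies. The superpotential is
\bea\label{W}
W&=&\bar\Psi^T(\la_SS\,\Psi-\chi\bla\,\ell)
+\la_\Sigma{\rm Tr}\left[\Sigma\,(\chi^T\chi-\bxi S^2)\right]
+\la_\Omega S\,\bar\Omega\Omega\no\\
&&+\,\by_e^{ij}\,\ell_0E^c_i\ell_j+\by_d^{ij}\,\ell_0D^c_iQ_j
+\bY_u^{ij}H_2U^c_iQ_j+\mu_0H_2\ell_0\,,
\eea
where $i,j=1,2,3$. Yukawa couplings will arise through mixing with vector-like
states, as in models of gauged flavour \cite{flav}. A global $U(1)$ with
charges $1$ for $S$ and $\chi$, $-2$ for $\Sigma$, $-1$ for $\bar\Psi$ and
$-1/2$ for $\Omega$ and $\bar\Omega$ forbids all cubic couplings of $H_2$ to
the SM singlets. Matter parity acts as usual on $Q,U^c,D^c,E^c$, and as
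${\rm diag}(1,-1,-1,-1)$ on every index $a$ or $I$. Hence the matrices $\bla$
and $\bxi=\bxi^T$, which we take to be invertible, split into blocks of size 1
and 3. We write $\la_0\equiv\bla_{00}$.

A unitary rotation of the columns of $\chi$ makes $\bxi$ diagonal and
positive. All $F$- and $D$-terms then vanish on the parity-preserving ray
\be\label{ray}
\chi=X\,{\rm diag}(n_0,n_1,n_2,n_3)\,,\quad S=Xn_S\,,\quad
n_a=\sqrt{\xi_a}\,n_S\,,\quad n_S^2+\sum_an_a^2=1\,.
\ee
Of the 17 fields $\chi$ and $S$, six are eaten and ten pair up with $\Sigma$,
because $\delta(\chi^T\chi)_{IJ}=X(n_I\delta\chi_{IJ}+n_J\delta\chi_{JI})$ has
rank ten. The remaining one is $X$. Four of the eight doublets $\Psi,\ell$
pair up with $\bar\Psi$. The light spectrum is therefore that of the MSSM plus
$X$.

The equation $\partial W/\partial\bar\Psi=0$ gives $\ell=\beps\Psi$, with the
$X$-independent matrix
\be\label{eps}
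\beps=\la_Sn_S\,\bla^{-1}{\rm diag}(1/n_a)\equiv{\rm diag}(\epsilon_0,\hat{\beps})\,.
\ee
The canonically normalized light doublets are defined by $\Psi_0=c_0H_1$ and
$\Psi_k=(\bcc L)_k$, where $k=1,2,3$, $c_0=(1+|\epsilon_0|^2)^{-1/2}$ and
$\bcc=(1+\hat{\beps}^\dagger\hat{\beps})^{-1/2}$. The first line of
eq.~(\ref{W}) is linear in the heavy fields $\bar\Psi,\Sigma,\bar\Omega$, so
it vanishes on their equations of motion. What is left is the MSSM
superpotential, with no $\Delta L=2$ term and with
\be\label{yuk}
\bY_e=\epsilon_0c_0\,\by_e\hat{\beps}\,\bcc\,,\qquad
\bY_d=\epsilon_0c_0\,\by_d\,,\qquad \mu=\epsilon_0c_0\,\mu_0\,.
\ee

The generators are
$(T_{ab})_{cd}=-ig_H(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc})$, with
$a<b$. The vector mass matrix ${\rm Tr}(\{T_{ab},T_{cd}\}\chi\chi^\dagger)$ is
diagonal, with entries $2g_H^2M^2(n_a^2+n_b^2)$. The odd generators are the
three $T_{0k}$, whose currents are
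$J_{0k}=-ig_H\Psi_0^\dagger\Psi_k+{\rm h.c.}$ Thus $\baa=-ig_Hc_0\bcc$, and
eq.~(\ref{kV}) becomes
\be\label{kappa}
\bkappa=c_0^2\;\bcc^T\,{\rm diag}\!\left(\frac1{d_1},\frac1{d_2},\frac1{d_3}\right)\bcc\,,
\qquad d_k=n_0^2+n_k^2\,.
\ee
There is no chiral contribution, since the model has no $SU(2)_W$ triplets.
For small mixing $\bkappa$ depends only on the unit vector $n$. Any spectrum
of three non-zero masses can be reproduced, by choosing $\bla$ such that
$\hat{\beps}\propto{\bf 1}$ and $\bxi$ such that $d_k\propto1/m_k$. The free
matrix $\by_e$ then supplies the charged lepton masses and all mixing angles
and phases.

\section{Neutrino masses and the scale of SUSY breaking}
\vspace*{0.2cm}
The normalization of $n$ turns eq.~(\ref{kappa}) into a constraint on $F$. We
label the neutrino masses so that $m_1\le m_2\le m_3$, for either ordering,
and take $d_1\ge d_2\ge d_3$. We also define
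\be
\omega=|B^*+2\mu\tan\beta|\,v^2\cos^2\!\beta\,,\qquad \rho=c_0^2\,c_{\rm min}^2\,,
\ee
where $c_{\rm min}$ is the smallest eigenvalue of $\bcc$. The parameter
$\rho$ tends to one when the MSSM doublets lie mostly in $\Psi$. Multiplying a
matrix by $\bcc$ or $\bcc^T$ rescales each of its ordered singular values by a
factor between $c_{\rm min}$ and 1. Eqs.~(\ref{mnu}) and (\ref{kappa})
therefore imply
\be\label{sv}
\rho\,\frac{\omega}{m_k}\;\le\;M^2d_k\;\le\;c_0^2\,\frac{\omega}{m_k}\,.
\ee
Next, eq.~(\ref{eps}) gives $n_S=|\epsilon_0\la_0/\la_S|\,n_0$, so that
$n_S\le|\epsilon_0|n_0$ if $|\la_0|\le|\la_S|$. From eq.~(\ref{ray}) we get
\bea
d_1+d_2-d_3&=&n_0^2+n_1^2+n_2^2-n_3^2\;\le\;1\,,\no\\
c_0^{-2}(d_1+d_2+d_3)&\ge&\sum_an_a^2+|\epsilon_0|^2n_0^2\;\ge\;1\,,
\eea
where that condition is used only in the last step. Multiplying by
$M^2=F^2/|B|^2$ and inserting eq.~(\ref{sv}), we obtain our main result:
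\be\label{sumrule}
\frac{\rho}{m_1}+\frac{\rho}{m_2}-\frac1{m_3}\;\le\;
\frac{F^2}{\omega\,|B|^2}\;\le\;
\frac1{m_1}+\frac1{m_2}+\frac1{m_3}\,.
\ee
The lower bound holds for all parameters, and is strong when the mixing is
small. The upper bound holds for any mixing, provided $|\la_0|\le|\la_S|$.
Neither involves $g_H$ or the overall size of the heavy Yukawa couplings. The
ratio of the two bounds tends to $\rho$ for $m_1\ll m_2$. From $d_1\le1$ we
also have the simpler inequality
\be\label{simple}
F^2\ge\rho\,\omega|B|^2/m_1\,.
\ee

The parameter $B$ is measured by the sparticle spectrum. The heavy doublets
and the colour triplets have masses proportional to $X$ and fill four
$5+\bar5$ multiplets of $SU(5)$. They form a messenger sector of index $N=4$,
the same as in the minimal type II model \cite{BJR2}, and give
\be\label{Ma}
M_a=-\frac{4B}{16\pi^2}\,g_a^2\,.
\ee

The heavy vectors are messengers as well. To compute the scalar masses we
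neglect $\bla$, $\la_S$ and $\la_\Sigma$, which can be scaled down at fixed
$\beps$. We also choose universal mixing at the threshold,
$\beps=\tan\vartheta\cdot{\bf 1}$, and write $s=\sin\vartheta$,
$c=\cos\vartheta$. Then $\bY_e=s^2\by_e$, $\bY_d=s\,\by_d$ and $\rho=c^4$. For
a field with wave function $Z$, let $G^\pm=-8\pi^2\,d\ln Z/dt$ above $(+)$ and
below $(-)$ the threshold, where $t$ is the logarithm of the scale. Let
$\Delta G=G^+-G^-$, and let $\partial_\pm=8\pi^2d/dt$ act on the couplings
through the corresponding beta functions. At leading order in $B$, analytic
continuation in $X$ gives \cite{GR,CP}
\be\label{master}
\tilde m^2=\left(\frac{|B|}{16\pi^2}\right)^2
\left[\partial_+\Delta G-(\partial_+-\partial_-)\,G^-\right],\qquad
B_H=\frac{B}{16\pi^2}\left(\Delta G_{H_1}+\Delta G_{H_2}\right).
\ee
Apart from the SM gauge terms, the one-loop anomalous dimensions are
\bea
&&G_\Psi=-6g_H^2\,,\qquad G_{\ell}=\by_e^\dagger\by_e\,,\qquad
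G^+_{E^c}=2\,\by_e\by_e^\dagger\,,\no\\
&&G_{\ell_0}={\rm Tr}(\by_e^\dagger\by_e+3\,\by_d^\dagger\by_d)\equiv T_y\,.
\eea
The light doublets have $Z=Z_\Psi+\beps^\dagger Z_\ell\,\beps$. Hence
$G_L^+=c^2G_\Psi+s^2G_\ell$ and $G_{H_1}^+=c^2G_\Psi+s^2G_{\ell_0}$, with
$\vartheta$ counted among the running couplings. There are eight $SO(4)$
vectors of index 2 and the adjoint Casimir is 4, so
$\partial_+g_H^2=(16-12)g_H^4$. The singular values $y_i$ of $\by_e$ obey
$\partial_+y_i^2=y_i^2(3y_i^2+T_y-3g_2^2-\frac95g_1^2)$. Up to
${\cal O}(s^2)$ at fixed $\by_{e,d}$, we find
\bea
\bmm^2_{\tilde L}&=&\left(\frac{|B|}{16\pi^2}\right)^2
\left[\frac65g_1^4+6g_2^4-24g_H^4\right]{\bf 1}\,,\\
m^2_{\tilde e^c_i}&=&\left(\frac{|B|}{16\pi^2}\right)^2
\left[\frac{24}5g_1^4+2y_i^2\left(3y_i^2+T_y-3g_2^2-\frac95g_1^2\right)\right].
\eea
For $\tan\beta\simeq10$, the $\tau$ mass is reproduced with $s^2\simeq0.1$ and
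$y_\tau\simeq1$, so that $\rho\simeq0.8$. These squared masses are then
positive for $g_H^2<g_2^2/2$. Eq.~(\ref{master}) also gives
$B_H=c^2[s^2\,{\rm Tr}(\by_e^\dagger\by_e)-6g_H^2]B/16\pi^2$. The coupling
$g_H$ can thus adjust $B_H$, and with it $\tan\beta$, without changing
$\bkappa$.

The pattern of lepton flavour violation (LFV) differs from the type II one.
There the slepton masses contain
$\bY_T^\dagger\bY_T\propto\bmm_\nu^\dagger\bmm_\nu$, and
${\rm BR}(\mu\to e\gamma)$ grows as $M_T^8$ \cite{BJR2}. Here, for universal
mixing, every leptonic matrix in eq.~(\ref{master}) is a function of
$\by_e^\dagger\by_e$ or $\by_e\by_e^\dagger$, to all orders in $s$. The
slepton masses are then diagonal in the charged lepton mass basis at this loop
order, whatever the neutrino masses and mixings. LFV enters through departures
from universal mixing and through the neglected Yukawa couplings. In the quark
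sector $\by_d\propto\bY_d$, so flavour violation is minimal.

Eq.~(\ref{sumrule}) is a tree-level relation, and its leading corrections
follow from \cite{BJR1}. For moderate $\tan\beta$, the running rescales the
four coefficients of eq.~(\ref{Leff}) by a common factor. For degenerate
sleptons, the finite slepton--gaugino loops [eqs.~(16) and (17) of that paper,
evaluated with our eq.~(\ref{Ma})] multiply $\bmm_\nu$ by
$1+(f_2+\frac35f_1)/8$. Here $f_a=f(m^2_{\tilde L}/|M_a|^2)$ and
$f(x)=(x-1-\log x)/(x-1)^2$. Both effects are flavour blind and of order 10\%,
so they can be absorbed in $\omega$.

If $X$ is the only source of SUSY breaking, the gravitino mass is
$m_{3/2}=F/(\sqrt3M_P)$, with $M_P=2.4\times10^{18}$~GeV. A slepton which is
the next-to-lightest sparticle (NLSP) then has lifetime
$\tau_{\tilde\ell}=16\pi F^2/m_{\tilde\ell}^5$. Every quantity in the middle
of eq.~(\ref{sumrule}) is therefore observable in principle.

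As an illustration, take $|B|=500$~TeV. This puts the coloured sparticles near
10~TeV, the scale suggested by the Higgs mass in gauge mediation \cite{DMRS}.
With $\tan\beta=10$, and neglecting the $\mu$ term and the radiative factors,
$\omega=1.5\times10^8~{\rm GeV}^3$. We use $\rho=0.8$ and a normal spectrum
with $m_1=0.01$~eV, $\Delta m^2_{21}=7.5\times10^{-5}~{\rm eV}^2$ and
$\Delta m^2_{31}=2.5\times10^{-3}~{\rm eV}^2$ \cite{NuFit}. The two sides of
eq.~(\ref{sumrule}) are then $121~{\rm eV}^{-1}$ and $195~{\rm eV}^{-1}$,
whence
\bea
&&M=(4.3-5.4)\times10^9~{\rm GeV}\,,\qquad m_{3/2}=(0.50-0.64)~{\rm MeV}\,,\no\\
&&c\tau_{\tilde\ell}=(1.4-2.3)~{\rm m}\times\left(2~{\rm TeV}/m_{\tilde\ell}\right)^5.
\eea
In the same approximation, eq.~(\ref{simple}) gives for any spectrum
\be
m_{3/2}\;\ge\;0.18~{\rm MeV}\,
\left(\frac{|B|}{500~{\rm TeV}}\right)^{3/2}
\left(\frac{\cos\beta}{0.1}\right)
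\left(\frac{\rho}{0.8}\;\frac{0.05~{\rm eV}}{m_1}\right)^{1/2}.
\ee
This bound survives if there are further sources of SUSY breaking, since they
can only raise $m_{3/2}$. In the type II scenario, by contrast, the NLSP decay
can range from prompt to outside the detector \cite{BJR2}. These figures are
evaluations of the formulae above; we have not solved the electroweak breaking
conditions or computed the Higgs mass. As in \cite{BJR2}, the hidden sector
and the origin of $\mu$ are left unspecified.

\vspace*{0.2cm}
To conclude, the $d=6$ K\"ahler operator for neutrino masses can be generated
at the tree level only by type II triplets or by singlet or triplet vectors of
odd matter parity. In the vector case its coefficient measures the VEV which
breaks the new gauge symmetry. When the same superfield breaks SUSY, as in our
$SO(4)$ model, neutrino and sparticle masses bound the SUSY-breaking scale
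from both sides. For small doublet mixing and a hierarchical spectrum, the
NLSP lifetime becomes a measure of the lightest neutrino mass.

\end{document}
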